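# A short proof of the Barvinok–Soberón theorem on the partition function for graph homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok and Soberón proved that the partition function of edge-colored homomorphisms of a graph of largest degree $\Delta$ does not vanish when all weights lie within $\alpha/\Delta$ of $1$, where $\alpha$ is $0.35$, $0.46$ or $0.55$, depending on $\Delta$. We prove this with $\alpha=0.555$ for every $\Delta$, by a single induction whose step deletes one edge and consists of one estimate. If the weights are not required to be symmetric, the same induction gives the best possible radius for every $\Delta\ge 2$.

## 1. Introduction and main results

**(1.1) The partition function.** Throughout, $G=(V,E)$ is a finite simple graph, $\Delta(G)$ is its largest degree, and $[k]=\{1,\dots,k\}$. For each edge $\{u,v\}$ and all $i,j\in[k]$ we are given a complex number $b^{uv}_{ij}=b^{vu}_{ji}$, the weight of the edge when $u$ is mapped to $i$ and $v$ to $j$. The array $B=(b^{uv}_{ij})$ determines the *partition function of edge-colored graph homomorphisms*
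$$Q_G(B)=\sum_{\phi:V\to[k]}\ \prod_{\{u,v\}\in E}b^{uv}_{\phi(u)\phi(v)}. \tag{1.1.1}$$
If every edge carries the adjacency matrix of a graph $H$, then (1.1.1) counts the homomorphisms from $G$ to $H$. Proper colorings and independent sets are special cases. Barvinok and Soberón [BS17] introduced $Q_G$ for *symmetric* weights, meaning $b^{uv}_{ij}=b^{uv}_{ji}$. We will not need symmetry.

**(1.2) Our results.** The main theorem of [BS17], Theorem 1.6 there, says that $Q_G(B)\neq0$ if all weights lie within $\alpha/\Delta(G)$ of $1$. Here $\alpha=0.35$ in general, $\alpha=0.46$ if $\Delta(G)\ge3$, and $\alpha=0.55$ if $\Delta(G)\ge30$. The following statement contains all three cases.

**(1.3) Theorem.** *Let $\Delta\ge1$ be an integer, let $0<\theta<\pi/(2\Delta)$, and put*
$$\delta=\sin\theta\,\cos\bigl((\Delta-1)\theta\bigr).$$
*If $\Delta(G)\le\Delta$ and*
$$\left|1-b^{uv}_{ij}\right|\le\delta\quad\text{for all}\quad\{u,v\}\in E\quad\text{and}\quad i,j\in[k], \tag{1.3.1}$$
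*then $Q_G(B)\ne0$. In particular, $Q_G(B)\neq 0$ whenever all weights lie within $0.555/\Delta$ of $1$.*

The whole proof is in Section 3 and uses no outside results. Section 2 recalls how the approximation algorithm of [BS17] follows from the theorem.

Let
$$\delta_\Delta=\sup_{0<\theta<\pi/(2\Delta)}\sin\theta\,\cos\bigl((\Delta-1)\theta\bigr).$$
For example, $\delta_3=2/(3\sqrt6)\approx0.272$, whereas [BS17] gives $0.46/3\approx0.153$. As $\Delta$ grows, $\Delta\delta_\Delta$ tends to $\max_{0\le x\le\pi/2}x\cos x\approx0.561$. An example in Section 4 shows that the short proof loses nothing.

**(1.4) Proposition.** *Let $\Delta\ge2$, $k=2$ and $\delta>\delta_\Delta$. There are a tree $G$ with $\Delta(G)=\Delta$ and weights $B$ satisfying (1.3.1) such that $Q_G(B)=0$.*

The weights in this example are not symmetric, and we make no claim of optimality for symmetric weights.

**(1.5) The idea of the proof and earlier work.** Split the sum (1.1.1) into $k$ parts according to the image of a vertex $v$. If the parts point in roughly the same direction in the complex plane, they cannot cancel. This idea is due to Barvinok and Soberón. They prove three statements simultaneously, by descending induction on the number of vertices with prescribed images: restricted sums are non-zero, the angles between them are small, and their logarithmic derivatives in the weights are bounded. Chen, Liu and Vigoda [C+21, Appendix A] follow the same scheme.

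The closest earlier arguments are two of Barvinok's. Theorem 7.1.4 of [Ba16] refines the result of [BS17] to the radius $\sin\theta\cos(\Delta\theta)$, where $0<\theta<\pi/(3\Delta)$; see also [Re23]. For $\Delta=3$ this gives about $0.18$. Theorem 1.1 of [Ba24] treats more general interactions, with smaller constants. Both proofs are again inductions on vertices, which carry along non-vanishing and a bound on the angle between any two of the parts. To compare two parts, one turns the first into the second by exchanging the weights at $v$. In [Ba24] this is done one interaction at a time, and the hypothesis is applied to each intermediate system of weights.

We induct on edges instead, and prove one statement: *the parts lie in a sector of half-angle $\theta\deg v$*. If $v$ is isolated, the parts are equal, and each edge added at $v$ turns each of them by at most $\theta$. This removes the following steps.

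- The weights never change. There are no exchanges, intermediate systems, logarithms or derivatives.
- The parts are never compared in pairs. So we do not need the convexity argument that passes from pairwise angles below $2\pi/3$ to a common sector, which all the proofs above use.
- The induction does not carry non-vanishing, since a sector may contain $0$. Non-vanishing is read off at the end.

The two facts of plane geometry that we use are old. Fact (3.2.1) is the projection step in Bukh's Lemma 3.2 of [BS17], and Barvinok combines it with (3.2.2) in [Ba16, Section 3.6] and [Ba24]. Degree-dependent angle bounds and the gain from $\Delta$ to $\Delta-1$ are familiar for particular models: see [B+21] for the Potts model and [G+22] for the Ising model.

## 2. The algorithm

This section is Barvinok's interpolation method, as used in [BS17], and is included only for completeness. Suppose that $E\neq\emptyset$ and that all weights lie within $0.55/\Delta(G)$ of $1$, which covers all the cases of [BS17]. Let $J$ be the array of ones, and write
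$$g(t)=k^{-|V|}Q_G\bigl(J+t(B-J)\bigr)=1+\sum_{m\ge1}c_mt^m=\prod_{s=1}^{d}(1-r_st),\qquad d\le|E|.$$
By Theorem 1.3, $g(t)\ne0$ for $|t|\le\beta=111/110$, so $|r_s|<1/\beta$. With $p_m=\sum_sr_s^m$, we get
$$Q_G(B)=k^{|V|}\exp\Bigl(-\sum_{m\ge1}\frac{p_m}{m}\Bigr),\qquad\Bigl|\sum_{m>n}\frac{p_m}m\Bigr|\le\frac{|E|}{\beta^n(\beta-1)}.$$
Thus $n=O(\ln|E|-\ln\epsilon)$ terms give $Q_G(B)$ within relative error $\epsilon\in(0,1/2)$.

Newton's identities $p_m=-mc_m-\sum_{j=1}^{m-1}c_jp_{m-j}$ produce $p_1,\dots,p_n$ from $c_1,\dots,c_n$. Expanding the product in (1.1.1) gives
$$c_m=\sum_{I\subset E,\ |I|=m}k^{-|V(I)|}\sum_{\phi:V(I)\to[k]}\ \prod_{\{u,v\}\in I}\left(b^{uv}_{\phi(u)\phi(v)}-1\right),$$
where $V(I)$ is the set of endpoints of the edges in $I$. This sum has at most $|E|^mk^{2m}$ terms, so the computation takes $(|E|k)^{O(\ln|E|-\ln\epsilon)}$ arithmetic operations.

## 3. Proof of Theorem 1.3

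We fix $G$, $B$, $\Delta$, $\theta$ and $\delta$ as in the theorem.

**(3.1) Restricted sums.** A *box* is a set of maps $\phi:V\to[k]$ of the form $X=\prod_{v\in V}X_v$, where the sets $X_v\subset[k]$ are non-empty. For each vertex $v$, a box $X$ is the disjoint union of the boxes
$$X^v_i=\{\phi\in X:\ \phi(v)=i\},\qquad i\in X_v.$$
For $F\subset E$, let $\deg_Fv$ be the number of edges of $F$ at $v$, and let
$$Z_F(X)=\sum_{\phi\in X}\ \prod_{\{u,v\}\in F}b^{uv}_{\phi(u)\phi(v)}.$$
In particular, $Q_G(B)=Z_E\bigl([k]^V\bigr)$.

**(3.2) Sectors.** A *sector of half-angle* $\psi$ consists of $0$ and all complex numbers that make an angle of at most $\psi$ with a given ray from the origin, its *axis*.

(3.2.1) If $z_1,\dots,z_n$ lie in a sector of half-angle $\psi<\pi/2$, then $\left|\sum z_j\right|\ge\cos\psi\sum|z_j|$. To see this, project onto the axis.

(3.2.2) If $z$ lies in a sector of half-angle $\psi$ and $|z'-z|\le|z|\sin\theta$, then $z'$ lies in the sector of half-angle $\psi+\theta$ with the same axis. Indeed, if $z=0$ then $z'=0$. Otherwise, the tangents from the origin to the disc of radius $|z|\sin\theta$ about $z$ make the angle $\theta$ with $z$.

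**(3.3) Lemma.** *For every $F\subset E$, every box $X$ and every vertex $v$, the numbers $Z_F(X^v_i)$, $i\in X_v$, lie in a common sector of half-angle $\theta\deg_Fv$.*

*Proof.* We use induction on $|F|$. If $\deg_Fv=0$, the numbers are all equal. This covers the case $F=\emptyset$.

Otherwise, let $F'$ be obtained from $F$ by deleting an edge $\{v,u\}$. Fix $i\in X_v$, let $Y=X^v_i$, and let $z_j=Z_{F'}(Y^u_j)$ for $j\in X_u$. Then
$$Z_{F'}(Y)=\sum_jz_j\qquad\text{and}\qquad Z_F(Y)=\sum_jb^{vu}_{ij}z_j.$$
Since $\deg_{F'}u\le\Delta-1$, the induction hypothesis for $(F',Y,u)$ puts the numbers $z_j$ in a sector of half-angle $(\Delta-1)\theta$. By (1.3.1) and (3.2.1),
$$\bigl|Z_F(Y)-Z_{F'}(Y)\bigr|\ \le\ \sin\theta\,\cos\bigl((\Delta-1)\theta\bigr)\sum_j|z_j|\ \le\ \sin\theta\,\bigl|Z_{F'}(Y)\bigr|. \tag{3.3.1}$$
The induction hypothesis for $(F',X,v)$ puts the numbers $Z_{F'}(X^v_i)$, $i\in X_v$, in a sector of half-angle $\theta(\deg_Fv-1)$. By (3.3.1) and (3.2.2), the sector of half-angle $\theta\deg_Fv$ with the same axis contains all the numbers $Z_F(X^v_i)$. ∎

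**(3.4) Proof of Theorem 1.3.** Suppose that $Z_E(X)=0$ for some box $X$, and take a smallest such box. Since $\delta<1$, no weight is zero, so $X$ is not a single map. Pick $v$ with $|X_v|\ge2$. The numbers $Z_E(X^v_i)$ add up to $0$, and by Lemma 3.3 they lie in a sector of half-angle $\Delta\theta<\pi/2$. By (3.2.1) they all vanish, which contradicts the choice of $X$. Hence $Q_G(B)\ne0$.

For the last assertion, take $\theta=\pi/(4\Delta)$. The addition formula gives $\cos(\Delta\theta)\le\cos\theta\,\cos((\Delta-1)\theta)$, and therefore
$$\delta\ \ge\ \tan\theta\,\cos(\Delta\theta)\ \ge\ \theta\cos(\Delta\theta)\ =\ \frac{\pi}{4\sqrt2\,\Delta}\ >\ \frac{0.555}{\Delta}.$$
∎

## 4. Proof of Proposition 1.4

We build a tree on which the estimate (3.3.1) is attained level by level. Write $\mathbf i=\sqrt{-1}$ and $d=\Delta-1$, and use $\{-1,1\}$ in place of $[2]$.

Choose a positive integer $N$ with $\pi/(2\Delta N)\le\delta-\delta_\Delta$, and let $\theta_n=n\pi/(2\Delta N)$. For $0\le n<N$ put $\rho_n=\sin\theta_{n+1}\cos(d\theta_n)$. Then
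$$0<\rho_n\le\sin\theta_n\cos(d\theta_n)+\frac{\pi}{2\Delta N}\le\delta.$$

Let $G$ be the rooted tree with its root at level $N$ and all its leaves at level $0$, in which the root has $\Delta$ children and every other non-leaf vertex has $d$ children. For a vertex $v$ at level $n$ with parent $u$, define
$$b^{uv}_{st}=1+\mathbf i s\rho_n\,e^{\mathbf i(s\theta_{n+1}-td\theta_n)},\qquad s,t\in\{-1,1\}.$$
These weights satisfy (1.3.1), and
$$\begin{aligned}\sum_{t=\pm1}b^{uv}_{st}\,e^{\mathbf itd\theta_n}&=2\cos(d\theta_n)\left(1+\mathbf is\sin\theta_{n+1}\,e^{\mathbf is\theta_{n+1}}\right)\\&=2\cos(d\theta_n)\cos\theta_{n+1}\;e^{\mathbf is\theta_{n+1}}.\end{aligned} \tag{4.1}$$

Let $R_v(t)$ be the partition function of the subtree rooted at $v$, restricted to the maps with $\phi(v)=t$. Then $R_v(t)=1$ at a leaf, and
$$R_u(s)=\prod_{v\text{ child of }u}\ \sum_{t=\pm1}b^{uv}_{st}R_v(t).$$
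By (4.1) and induction on $n$, a vertex $v$ at level $n<N$ has $R_v(t)=C_ne^{\mathbf itd\theta_n}$, where $C_n>0$ depends only on $n$. The root $u$ has $\Delta$ children, so the same computation gives $R_u(s)=Ce^{\mathbf is\Delta\theta_N}=C\,\mathbf is$ for some $C>0$. Consequently $Q_G(B)=R_u(1)+R_u(-1)=0$. ∎
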